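# Multiphoton Conversion and Blockade of Arbitrary Order Mediated by a Shared Vibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a vibration shared by two emitter subensembles can suppress photon coincidences of any chosen order $n\ge3$ while leaving all lower orders Poissonian. Opposite displacements in a coprime ratio $p:q$ make $n=p+q$ photons resonant with an undisplaced emitter composite. We obtain the conversion amplitude with all phonon sidebands and finite emitter numbers, and prove that its pathways add constructively in an explicit range of vibronic couplings. The previously known integer ratios have the smallest path weight at each order, and nearly balanced ratios exceed their conversion amplitude by a factor that grows superexponentially with $n$. Beyond third order, lower-order nonlinearities compete with the conversion. Generically, $\lfloor n/2\rfloor-1$ off-resonant spectator emitters cancel them. The weak-driving correlations then tend to $g^{(k)}(0)=1$ for $k<n$ and, without emitter dephasing, to $g^{(n)}(0)=(1+\eta)^{-2}$, where $\eta$ is the conversion cooperativity. We bound the errors directly from the master equation and find that vibrational noise may exceed every optical linewidth. A local oscillator removes the remaining $n$-photon coincidences at any $\eta$. At finite drive and large $\eta$, the cavity evolves as a harmonic oscillator truncated to $n$ levels.

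## I. Introduction

Photon blockade uses an anharmonic spectrum to limit the number of photons that enter a cavity [1,2]. Its higher-order forms admit several photons and reject the next [3,4]. The most selective form leaves every correlation below order $n$ at its coherent-state value and suppresses the $n$th. This requires a ladder that is harmonic up to $n-1$ photons and strongly perturbed at $n$.

One route removes a Fock level with a separate control field acting on an ancilla [5,6]. A second route is interference. A coherent admixture can cancel a correlation of chosen order [7,8], but it generally changes the other orders as well. A third route shapes the ladder with off-resonant qubits, which can generate or cancel Kerr-type nonlinearities [9–11].

Liu, Yang, Wang, Guo, and Wang recently found a static mechanism based on a shared vibration [12]. If two subensembles displace the vibration oppositely in an integer ratio $r$, an undisplaced composite is resonant with $r+1$ photons. The conversion pathways add, with weight $(2r)!/(r!)^4$. For $r=2$, the conversion suppresses $g^{(3)}(0)$ at $g^{(2)}(0)\simeq1$ and is protected against vibrational dephasing. That analysis assumes the zero-phonon-line (ZPL) approximation, large subensembles, and weak driving, and it derives the suppression only for three photons. It leaves open whether integer ratios are the best choice and whether selectivity survives at higher orders.

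Here we answer both questions. Noninteger rational ratios have a larger path weight than the integer ratio of the same order. Selectivity can be achieved at every order once the lower-order nonlinearities are cancelled. The selectivity result holds with the full phonon spectrum and finite subensembles, and it extends to finite drive. Displacement neutrality is due to Ref. [12], and we borrow the ideas of compensation by auxiliary qubits [9–11] and of coherent admixture [7].

Section II defines the model. Section III treats the conversion amplitude and Sec. IV the photon statistics. Section V concludes, and the Appendices contain the derivations.

## II. Model

A cavity mode $\hat a$ couples to two subensembles of two-level emitters, with collective lowering operators $\hat S_\mu^-$ and excitation numbers $\hat n_\mu$. They couple to a vibration $\hat v$ with strengths $g_1=qg$ and $g_2=-pg$, where $p>q\ge1$ are coprime. We write $n=p+q$ and require only $N_1\ge p$ and $N_2\ge q$ emitters. We also allow two-level spectators $\hat\tau_j$ that do not couple to the vibration. In the frame of the drive ($\hbar=1$),

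$$
\hat H=\Delta_a\hat N+\hat H_0+\delta(\hat n_1+\hat n_2)+\varepsilon\hat X+\Omega(\hat a+\hat a^\dagger),\tag{1}
$$

with

$$
\begin{aligned}
\hat H_0&=\omega_v\hat v^\dagger\hat v+g\hat Q(\hat v+\hat v^\dagger)+\sum_jD_j\hat\tau_j^\dagger\hat\tau_j,&\hat Q&=q\hat n_1-p\hat n_2,\\
\hat X&=\hat a\hat B^\dagger+\hat a^\dagger\hat B,&\hat B&=u_1\hat S_1^-+u_2\hat S_2^-+\sum_jw_j\hat\tau_j .
\end{aligned}\tag{2}
$$

Here $\hat N$ counts photons and emitter excitations, and $\delta$ and $D_j$ are detunings from the cavity. The dispersive parameter $\varepsilon$ scales all exchange couplings, and the collective couplings are $G_\mu=\varepsilon u_\mu\sqrt{N_\mu}>0$. We define $\lambda=g/\omega_v$ and $\chi=g^2/\omega_v$. Order estimates refer to $\varepsilon\to0$, with energies in units of $\chi$. The model of Ref. [12] has $q=1$ and no spectators.

At displacement $Q$, the vibrational Hamiltonian $\hat h_Q=\omega_v\hat v^\dagger\hat v+gQ(\hat v+\hat v^\dagger)$ has eigenvalues $m\omega_v-\chi Q^2$, with $m=0,1,\dots$. We exclude accidental sideband resonances by assuming

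$$
\lambda^2(qn_1-pn_2)^2\notin\{1,2,\dots\}\qquad\text{for }n_1+n_2\le n.\tag{3}
$$

The master equation is

$$
\begin{aligned}
\dot\rho={}&-i[\hat H,\rho]+2\kappa_a\mathcal D[\hat a]\rho+2\kappa_x\sum_i\mathcal D[\hat\sigma_i^-]\rho+2\sum_\mu\phi_\mu\mathcal D[\hat n_\mu]\rho\\
&+2\gamma_v\mathcal D[\hat v]\rho+\Gamma_v\mathcal D[\hat Q]\rho,
\end{aligned}\tag{4}
$$

where $\mathcal D[\hat O]\rho=\hat O\rho\hat O^\dagger-\{\hat O^\dagger\hat O,\rho\}/2$ and $i$ runs over all emitters, including the spectators. The second line contains zero-temperature damping of the vibration, $\gamma_v>0$, and the correlated dephasing considered in Ref. [12]. We write $\gamma=\gamma_v+\Gamma_v$ and $g^{(k)}(0)=\langle\hat a^{\dagger k}\hat a^k\rangle/\langle\hat a^\dagger\hat a\rangle^k$.

## III. Conversion at rational displacement ratios

### A. Constructive interference with phonon sidebands

Because $p$ and $q$ are coprime, the first excited emitter state with $Q=0$ has $(n_1,n_2)=(p,q)$. We denote this composite, without photons or phonons, by $|c\rangle$. The state with $k$ photons and no other excitation is $|k\rangle$. The states $|n\rangle$ and $|c\rangle$ are degenerate and are connected by $n$ successive absorptions.

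Each ordering of the absorptions is a closed path with $p$ steps $+q$ and $q$ steps $-p$. Its intermediate displacements $Q_1,\dots,Q_{n-1}$ are nonzero. The photon and Dicke matrix elements have the same product on every path, so the leading-order conversion amplitude is

$$
V=\sqrt{n!\,p!\,q!}\;\mathcal F\,\frac{G_1^pG_2^q}{\chi^{n-1}}\,\mathcal A,\qquad
\mathcal A=\sum_{\rm paths}\langle0_v|\prod_{j=1}^{n-1}\big(-\chi\hat h_{Q_j}^{-1}\big)|0_v\rangle .\tag{5}
$$

Here $|0_v\rangle$ is the phonon vacuum, the product is ordered along the path, and $\mathcal F^2=\prod_{i=0}^{p-1}(1-i/N_1)\prod_{j=0}^{q-1}(1-j/N_2)$. Equation (5) is exact in $\lambda$ and $N_\mu$.

The ZPL approximation replaces $\mathcal A$ by $e^{-npq\lambda^2/2}\,\mathcal W_{p,q}$, with the path weight

$$
\mathcal W_{p,q}=\sum_{\rm paths}\prod_{j=1}^{n-1}\frac1{Q_j^2}.\tag{6}
$$

Walks with these steps and weights also occur for multivalent Coulomb gases and for Hill operators with two-term potentials [13,14].

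Sidebands above the resonance enter Eq. (5) with the opposite sign, so constructive interference is not automatic. Let $\bar s=\lambda^2\max_{\rm paths}\sum_jQ_j^2$. Appendix A 1 shows that **for $\bar s\le1/3$ every path contributes positively**, and that

$$
\big|\mathcal A-e^{-npq\lambda^2/2}\,\mathcal W_{p,q}\big|\le\frac{\bar s}{1-\bar s}\,\mathcal W_{p,q}.\tag{7}
$$

The parameters of Ref. [12], $(p,q)=(2,1)$ and $\omega_v=40\chi$, give $\bar s=1/8$. At stronger coupling, $\mathcal A$ can vanish only at isolated values of $\lambda$. For independent vibrations, the paths cancel on resonance at every ratio, with the sidebands included (Appendix A 3).

### B. Gain over integer ratios

Appendix A 2 proves

$$
\mathcal W_{p,q}\ge\frac{(2n-2)!}{[(n-1)!]^4},\qquad\text{with equality only for }q=1.\tag{8}
$$

The right side is the weight found in Ref. [12]. It is therefore the minimum over all ratios that convert $n$ photons.

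A physical comparison must also fix the couplings. In this subsection we use the setting of Ref. [12], with $\mathcal F=1$, ZPL couplings $J_\mu=G_\mu e^{-g_\mu^2/2\omega_v^2}$, and conversion strength $\zeta_{p,q}=\mathcal W_{p,q}J_1^pJ_2^q/\chi^{n-1}$. We hold the largest polaron shift $\chi_{\max}=p^2\chi$ fixed.

First, let each $J_\mu$ be the same small fraction of the polaron shift of its subensemble. Then

$$
\frac{\zeta_{p,q}}{\zeta_{n-1,1}}=q^{2p}p^{2q-2}\,\frac{\mathcal W_{p,q}}{\mathcal W_{n-1,1}}.\tag{9}
$$

For five photons, $\mathcal W_{3,2}=245/1728$ and $\mathcal W_{4,1}=35/288$, so the ratio $3:2$ has a leading-order strength 672 times that of $4:1$.

This comparison favors noninteger ratios, because their weakly displaced intermediate states narrow the perturbative range. A stricter comparison fixes

$$
\vartheta=\max_{\nu\ne\nu'}\frac{|\langle\nu|\hat H|\nu'\rangle|}{\chi\,\ell_\nu\ell_{\nu'}},\qquad\ell_\nu=\max(1,|Q_\nu|),\tag{10}
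$$

where $\nu,\nu'$ run over all ZPL Fock states with $n$ excitations. For $\vartheta<1/4$, the full path series converges at the bare resonance for every $n$. At equal $\vartheta$ and $\chi_{\max}$, the balanced ratio $p=q+1$ still achieves

$$
\frac{V_{q+1,q}}{V_{n-1,1}}\ge\frac1{\sqrt n}\Big(\frac{n-1}{10}\Big)^n\tag{11}
$$

against any choice of couplings for the integer ratio (Appendix A 2). This bound is crude and exceeds unity only for $n\ge13$. It shows that the gain remains superexponential when every intermediate state is kept off resonance.

## IV. Selective blockade of any order

### A. Harmonic ladder below the resonance

Virtual exchange generates an $m$-photon nonlinearity $\varepsilon^{2m}e_m\hat a^{\dagger m}\hat a^m$ at leading order, whereas $V\propto\varepsilon^n$. For $n=3$, a linewidth of order $V$ hides the Kerr term $m=2$. For $n=4$ the two are comparable, and for $n\ge5$ the Kerr term dominates unless $e_2$ vanishes. A linewidth narrow enough to resolve the conversion then also resolves the two-photon shift. All terms with $2\le m\le L=\lfloor n/2\rfloor$ must therefore be cancelled.

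We use $L-1$ spectators with $x_j=w_j^2/D_j^2$, chosen at leading order to satisfy

$$
e_m+(-1)^mc_{m-1}\sum_{j=1}^{L-1}D_jx_j^m=0,\qquad m=2,\dots,L,\tag{12}
$$

where $c_m=\binom{2m}{m}/(m+1)$. No spectator is needed for $n=3$. For $n=4$ and $5$, a single spectator with $w^4/D^3=-e_2$ suffices. In the exceptional case where $e_2,\dots,e_L$ all vanish, our construction uses one extra spectator.

Appendix B shows that this cancellation can be continued to the required order. Under condition (3), there are tunings $\Delta_a,\delta=O(\varepsilon^2)$ and $D_j(\varepsilon)$ for which the undriven Hamiltonian has dressed states $\psi_\nu=|\nu\rangle+O(\varepsilon)$ with

$$
\begin{aligned}
\hat H\psi_k&=O(\varepsilon^{n+1}),\qquad k<n,\\
\hat H\psi_n&=V\psi_c+O(\varepsilon^{n+1}),\\
\hat H\psi_c&=V\psi_n+O(\varepsilon^{n+1}).
\end{aligned}\tag{13}
$$

On the scale of $V$, the ladder is harmonic and only its $n$th level is coupled to the composite. We assume this tuning, together with $\mathcal A\neq0$, from here on.

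### B. Photon correlations and vibrational noise

Let $\kappa_a$ and $\kappa_x$ be fixed positive multiples of $|V|$, and let $\phi_\mu=O(V)$ and $\gamma=O(\varepsilon^{n-2})$. Define

$$
\xi=\varepsilon+\frac{\varepsilon^2\gamma}{\kappa_a}.\tag{14}
$$

Our central result, derived in Appendix C, is that **for every $n\ge3$ and every coprime ratio with $p+q=n$**, the weak-driving correlations of Eq. (4) obey

$$
g^{(k)}(0)=1+O(\xi)\quad(2\le k<n),\qquad g^{(n)}(0)=\mathcal G_n+O(\xi).\tag{15}
$$

Without emitter dephasing,

$$
\mathcal G_n=\frac1{(1+\eta)^2},\qquad\eta=\frac{V^2}{n^2\kappa_a\kappa_x}.\tag{16}
$$

Equation (C6) gives $\mathcal G_n$ with dephasing. The mean photon number retains its empty-cavity value $|\alpha|^2$, with $\alpha=-i\Omega/\kappa_a$, up to a relative error $O(\xi)$.

Vibrational noise enters only through the second term of $\xi$. It may therefore exceed the optical linewidths by any factor that is small compared with $\varepsilon^{-2}$. The reason is that both $\hat v$ and $\hat Q$ annihilate all the resonant bare states. For $n=3$, Eq. (15) supplies an error bound for the scheme of Ref. [12], without its ZPL and large-ensemble approximations.

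### C. Removal of the residual coincidences

Equation (16) vanishes only at infinite cooperativity. Following Ref. [7], we mix the output with a local oscillator and detect $\hat b=\hat a-(1-y)\alpha$, with $y>0$. For $\phi_\mu=0$, all lower correlations of $\hat b$ remain $1+O(\xi)$, while

$$
g_b^{(n)}(0)=\Big[1-\frac{\eta}{(1+\eta)y^n}\Big]^2+O(\xi).\tag{17}
$$

The leading term vanishes at $y^n=\eta/(1+\eta)$ for any $\eta>0$. The intensity is reduced by the factor $y^2$. For $n=3$ and $\eta=1$, the limiting correlation drops from $1/4$ to zero at 63% of the original intensity. The lower orders are unaffected because Eq. (13) makes their amplitudes coherent.

### D. Finite drive

Now let $\Omega$, $\kappa_x$, and $\phi_\mu$ be $O(\kappa_a)$, with $\kappa_a\le|V|$ and $\gamma=O(\varepsilon)$. Let $\hat a_n$ be the restriction of $\hat a$ to the levels $0,\dots,n-1$, and let $\varrho(t)$ solve

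$$
\dot\varrho=-i\Omega[\hat a_n+\hat a_n^\dagger,\varrho]+2\kappa_a\mathcal D[\hat a_n]\varrho.\tag{18}
$$

If both $\rho$ and $\varrho$ start from the vacuum, Appendix C 4 gives the trace-norm bound

$$
\|\rho(t)-\varrho(t)\otimes\rho_{\rm g}\|_1\le C(1+\kappa_at)\Big(\frac{\varepsilon^{n+1}}{\kappa_a}+\frac{\kappa_a}{|V|}+\frac{\varepsilon^2\gamma}{\kappa_a}\Big).\tag{19}
$$

Here $\rho_{\rm g}$ is the ground state of the emitters and the vibration, and $C$ is independent of $\varepsilon$ and $t$. For $\kappa_a\propto\varepsilon^{n+1/2}$ and $\gamma=O(\varepsilon^{n-1})$, the error is $O(\varepsilon^{1/2})$ over any fixed number of cavity lifetimes. The cavity thus follows the truncated dynamics of Refs. [5,6] with static couplings and no second control field.

## V. Conclusion

We have shown that displacement neutrality supports a selective photon blockade of any order. Every coprime ratio $p:q$ provides a resonant $(p+q)$-photon conversion, and the integer ratios have the smallest path weight. A few spectators remove the competing nonlinearities without adding vibrational noise. The resulting statistics follow from the master equation with the full phonon spectrum and finite subensembles.

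These results are asymptotic, and we have not estimated how the error constants grow with $n$. Linewidths and tuning errors must be at most of order $V\propto\varepsilon^n$, which is demanding at high order. The weak-driving bounds hold at fixed $\kappa_x/\kappa_a$ and do not cover the cavity-limited regime $\kappa_x\to0$ that Ref. [12] analyzes for $n=3$. Thermal occupation of the vibration and the steady state at finite drive remain open.

## Appendix A: Path sums

This Appendix controls the phonon sidebands, compares the displacement ratios, and treats independent vibrations.

### 1. Phonon sidebands

Let $s_j=\lambda^2Q_j^2<1$, and let $\hat\Pi_j$ project onto the ground state of $\hat h_{Q_j}$. This ground state is the coherent state of amplitude $-\lambda Q_j$. The spectrum of $\hat h_{Q_j}$ gives

$$
-\chi\hat h_{Q_j}^{-1}=\frac{\hat\Pi_j+\hat R_j}{Q_j^2},\qquad\|\hat R_j\|=\frac{s_j}{1-s_j}.\tag{A1}
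$$

We expand the product along a path, with $Q_0=Q_n=0$. The term that contains only projectors is a product of coherent-state overlaps,

$$
\exp\Big[-\frac{\lambda^2}2\sum_{j=0}^{n-1}(Q_{j+1}-Q_j)^2\Big]=e^{-npq\lambda^2/2}.\tag{A2}
$$

The remaining terms have total modulus at most $\prod_j(1-s_j)^{-1}-1\le\bar s/(1-\bar s)$. Multiplying by $\prod_jQ_j^{-2}$ and summing over paths gives Eq. (7).

Since $\sum_j(Q_{j+1}-Q_j)^2\le4\sum_jQ_j^2$, the overlap (A2) is at least $e^{-2\bar s}$. For $\bar s\le1/3$, we have $e^{-2\bar s}>1/2\ge\bar s/(1-\bar s)$. Every path is therefore positive.

For general $\lambda$, write

$$
\hat h_Q/\omega_v=\big\{1+[\lambda Q(\hat v+\hat v^\dagger)-1](\hat v^\dagger\hat v+1)^{-1}\big\}(\hat v^\dagger\hat v+1).
$$

The braces contain the identity plus a compact operator that is entire in $\lambda$, and they are invertible for small real $\lambda\ne0$. By the analytic Fredholm theorem [15], their inverse is meromorphic in $\lambda$. Hence $\mathcal A$ is meromorphic. It is nonzero for small real $\lambda$, so its zeros are isolated.

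### 2. Comparison of ratios

On $\{0,\dots,n-1\}$, consider the map $x\mapsto x+q$ for $x<p$ and $x\mapsto x-p$ otherwise. This is addition of $q$ modulo $n$, the standard construction of Christoffel words. By coprimality, it is a single cycle with $p$ steps $+q$ and $q$ steps $-p$.

Starting the cycle at $i$ and subtracting $i$ gives a conversion path. Its intermediate displacements are the numbers $x-i$ with $x\ne i$. These $n$ paths are distinct, and by Vandermonde's identity they contribute

$$
\sum_{i=0}^{n-1}\frac1{[i!\,(n-1-i)!]^2}=\frac{(2n-2)!}{[(n-1)!]^4}.\tag{A3}
$$

There are $\binom nq$ paths in total, all with positive weight, and $\binom nq=n$ only for $q=1$. This proves Eq. (8).

For $(p,q)=(3,2)$, the five paths above give $35/288$. The other five are the rotations of the cycle through $0,2,4,6,3$. They give $2/144^2+2/16^2+1/9^2=35/1728$, so that $\mathcal W_{3,2}=245/1728$.

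We turn to Eq. (11). The off-resonant ZPL states have energies $-\chi Q_\nu^2$. After the exchange matrix between them is divided by $\chi|Q_\nu Q_{\nu'}|$, it has at most four nonzero entries per row, each at most $\vartheta$. Its norm is at most $4\vartheta$, so the path series converges for $\vartheta<1/4$.

For the integer ratio, the two exchanges out of $|n\rangle$ require

$$
J_1\le\frac{\vartheta\chi}{\sqrt n},\qquad J_2\le\frac{(n-1)\vartheta\chi}{\sqrt n}.\tag{A4}
$$

For $p=q+1$, take $J_1=J_2=J$. Consider an exchange between states with $k$ and $k+1$ emitter excitations, and put $m=\min(k+1,n-k)$. Its matrix element is at most $J\sqrt{(k+1)(n-k)}\le J\sqrt{mn}$.

A state with $k$ emitter excitations has $Q\equiv qk\pmod n$. Since $2q=n-1$, it satisfies $2Q\equiv-k\pmod n$. Both states of the exchange therefore have $2|Q|\ge m-1$, and hence $\ell\ge\max[1,(m-1)/2]\ge\sqrt{m/3}$. Their displacements differ by at least $q$, so the larger $\ell$ is at least $q/2$. It follows that $J=\vartheta q\chi/\sqrt{12n}$ is admissible.

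We insert these couplings into $V=\sqrt{n!\,p!\,q!}\,\zeta_{p,q}$, use Eq. (8), and set $\chi=\chi_{\max}/p^2$ for each ratio. This gives

$$
\frac{V_{q+1,q}}{V_{n-1,1}}\ge\sqrt{\frac{p!\,q!}{(n-1)!}}\;\frac{n-1}{p^2}\Big(\frac q{\sqrt{12}}\Big)^n .\tag{A5}
$$

The inequalities $p!\,q!/(n-1)!\ge n2^{-n}$, $n(n-1)\ge p^2$, and $\sqrt{24}<5$ then yield Eq. (11).

### 3. Independent vibrations

Let $\hat h^{(\mu)}$ describe subensemble $\mu$ with its own vibration and detuning, and let $|\mathrm g_\mu\rangle$ be its zero-energy ground state. We assume that no intermediate state is resonant. Define $Y_\mu^{(j)}=[-(\hat h^{(\mu)})^{-1}\hat S_\mu^+]^j|\mathrm g_\mu\rangle$ and $Y_{ij}=Y_1^{(i)}\otimes Y_2^{(j)}$. Then

$$
(\hat h^{(1)}+\hat h^{(2)})Y_{ij}=-\hat S_1^+Y_{i-1,j}-\hat S_2^+Y_{i,j-1}.\tag{A6}
$$

This is the recursion for the sum over all paths that reach $(i,j)$. The conversion amplitude is therefore proportional to $\langle c|(\hat h^{(1)}+\hat h^{(2)})Y_{pq}\rangle$, which vanishes when the composite has zero energy.

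## Appendix B: Construction of the dressed ladder

This Appendix derives Eq. (13). We first choose the spectators, then determine how the dressed energies depend on photon number, and finally tune the detunings.

### 1. Choice of spectators

Replace the cavity field by a real number $z$, so that the matter Hamiltonian is $\hat H_0+\delta(\hat n_1+\hat n_2)+z(\hat B+\hat B^\dagger)$. This is a sum of commuting blocks, so their Rayleigh–Schrödinger energy series add. The subensembles and the vibration contribute $\sum_me_m(\delta)z^{2m}$, which is well defined through order $z^{2L}$ by Eq. (3). We write $e_m=e_m(0)$. Spectator $j$ contributes

$$
\frac{D_j}2\Big(1-\sqrt{1+4x_jz^2}\Big)=D_j\sum_{m\ge1}(-1)^mc_{m-1}x_j^mz^{2m}.\tag{B1}
$$

Equation (12) cancels the orders $m=2,\dots,L$. For distinct $x_j>0$, it is a Vandermonde system with the solution

$$
D_j^0=\frac{\Lambda\big[\prod_{i\ne j}(z-x_i)\big]}{x_j^2\prod_{i\ne j}(x_j-x_i)}.\tag{B2}
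$$

Here $\Lambda$ is the linear functional on polynomials defined by $\Lambda[z^{m-2}]=(-1)^{m+1}e_m/c_{m-1}$. If $n\ge4$ and $\Lambda=0$, we first add one fixed nonresonant spectator to the subensemble block, which makes $e_2\ne0$.

The spectators must not create new resonances. The products in the numerator of Eq. (B2) span all polynomials of degree at most $L-2$, so the numerator is generically nonzero. As $x_j\to0$, $D_j^0$ then diverges while the other detunings stay finite. Every nonempty subset sum of the $D_j^0$ is thus a nonconstant rational function of the $x_j$. For almost every choice of the $x_j$, all these sums avoid the countable set $\{\chi Q^2-m\omega_v\}$, which includes zero.

We fix such a choice and set $w_j=|D_j|\sqrt{x_j}$. For $\hat N\le n$, the kernel of $\hat H_0$ at $D=D^0$ is then spanned by $|0\rangle,\dots,|n\rangle$ and $|c\rangle$.

### 2. Dependence on photon number

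Let $\hat H'=\hat H_0+\delta(\hat n_1+\hat n_2)+\varepsilon\hat X$. In each excitation manifold, $\hat H_0$ has discrete spectrum and the other terms are bounded. A simple isolated eigenvalue and its eigenvector therefore depend analytically on $(\varepsilon,\delta,D)$ near $(0,0,D^0)$ [16]. For the eigenvector, this also holds in the graph norm of $\hat v^\dagger\hat v$.

For $k<n$, let $(E_k,\psi_k)$ be the eigenpair of $\hat H'$ that continues $|k\rangle$. In the $n$-excitation manifold, we lift the degeneracy in two auxiliary problems:

- $(E_n,\psi_n)$ continues $|n\rangle$ for $\hat H'+\omega_v|c\rangle\langle c|$;
- $(E_c,\psi_c)$ continues $|c\rangle$ for $\hat H'+\omega_v|n\rangle\langle n|$.

All these energies are even in $\varepsilon$, because conjugation by $(-1)^{\hat a^\dagger\hat a}$ reverses $\hat X$.

For $l\le L$, the coefficient of $\varepsilon^{2l}$ in $E_k$ is a sum of products of closed exchange paths with $l$ absorptions in total. These paths involve at most $L<n$ matter excitations. Their denominators therefore depend neither on $k$ nor on the auxiliary term.

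Each absorption from $j$ to $j+1$ matter excitations is matched by an emission between the same levels, and the pair contributes the factor $k-j$. This factor also removes paths that would need more than $k$ photons. The coefficient is thus a polynomial in $k$ of degree at most $l$ that vanishes at $k=0$. Its $k^l$ coefficient follows by replacing each pair factor by one, which gives the classical-field series of Appendix B 1.

Expanding in falling factorials, we obtain for all $k\le n$

$$
E_k=\sum_{m=1}^L\varepsilon^{2m}f_m(\varepsilon^2,\delta,D)\,k(k-1)\cdots(k-m+1)+O(\varepsilon^{2L+2}),\tag{B3}
$$

where the $f_m$ are analytic and

$$
f_m(0,\delta,D)=e_m(\delta)+(-1)^mc_{m-1}\sum_jD_jx_j^m.\tag{B4}
$$

### 3. Tuning

We impose

$$
E_c=n\varepsilon^2f_1,\qquad f_2=\dots=f_L=0.\tag{B5}
$$

At $\varepsilon=0$ we have $E_c=n\delta$, so these equations hold at $(\delta,D)=(0,D^0)$. Their Jacobian with respect to $(\delta,D)$ is block triangular. Its diagonal blocks are $n$ and the invertible matrix $(-1)^mc_{m-1}x_j^m$. The implicit function theorem gives a solution that is analytic in $\varepsilon^2$.

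Choosing $\Delta_a=-\varepsilon^2f_1$ yields $E_c+n\Delta_a=0$ and $E_k+k\Delta_a=O(\varepsilon^{2L+2})$. Since $2L+2\ge n+1$, this proves the first line of Eq. (13). Removing the auxiliary term gives

$$
\hat H\psi_n=-\omega_v\langle c|\psi_n\rangle\,|c\rangle+O(\varepsilon^{n+1}).\tag{B6}
$$

The component $\langle c|\psi_n\rangle$ first appears at order $\varepsilon^n$, through the paths of Eq. (5). The last energy denominator is $-(\omega_v+n\delta)$, so $\langle c|\psi_n\rangle=-V/\omega_v+O(\varepsilon^{n+1})$. Together with $|c\rangle=\psi_c+O(\varepsilon)$, this gives the second line of Eq. (13). Reversing the paths gives the third, since $V$ is real.

## Appendix C: Dissipative dynamics

This Appendix reduces Eq. (4) to the dressed ladder and bounds the resulting errors, first for weak and then for finite driving.

### 1. Action of the vibrational noise

The non-Hermitian part of the vibrational dissipators is $-i\hat K$, with $\hat K=\gamma_v\hat v^\dagger\hat v+\Gamma_v\hat Q^2/2$. The operator $\hat K$ is Hermitian and annihilates every resonant bare state. Hence $\hat K\psi_\nu$ is $O(\gamma\varepsilon)$ and is orthogonal to the kernel of $\hat H_0$. Taking $\hat H_0$ at $D=D^0$, we can define

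$$
\Psi_\nu=\psi_\nu+i\hat H_0^{-1}\hat K\psi_\nu .
$$

The correction cancels the leading action of $\hat K$. Since $\hat H-\hat H_0=O(\varepsilon)$ without the drive, and $\hat K\hat H_0^{-1}=O(\gamma)$,

$$
(\hat H-i\hat K)\Psi_\nu=\hat H\psi_\nu+O(\gamma\varepsilon^2+\gamma^2\varepsilon).\tag{C1}
$$

The last term can be dropped because $\gamma=O(\varepsilon)$ in both regimes that we consider. The vectors $\hat v\Psi_\nu$ and $\hat Q\Psi_\nu$ are $O(\varepsilon)$. The vibrational jump terms are therefore also $O(\gamma\varepsilon^2)$ on $|\Psi_\nu\rangle\langle\Psi_{\nu'}|$.

All other dissipative and drive terms act on $\Psi_\nu$ as on $|\nu\rangle$, up to $O(\varepsilon)$ times their rates. Let $\hat U|\nu\rangle=\Psi_\nu$. Let $\mathcal L_0$ be the generator of Eq. (4) without the drive and without the jump terms that lower $\hat N$. For any matrix $\varrho$ on the resonant states, we obtain in trace norm

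$$
\mathcal L_0(\hat U\varrho\hat U^\dagger)=\hat U(\mathcal L_{\rm red}\varrho)\hat U^\dagger+O\big[(\varepsilon^{n+1}+\kappa_a\varepsilon+\gamma\varepsilon^2)\|\varrho\|_1\big].\tag{C2}
$$

The reduced generator is

$$
\mathcal L_{\rm red}\varrho=-iV\big[|c\rangle\langle n|+|n\rangle\langle c|,\varrho\big]-\Big\{\sum_{k=0}^nk\kappa_a|k\rangle\langle k|+n\kappa_x|c\rangle\langle c|,\varrho\Big\}+2\Phi\,\mathcal D\big[|c\rangle\langle c|\big]\varrho,
$$

with $\Phi=p^2\phi_1+q^2\phi_2$.

### 2. Error of the weak-driving hierarchy

The weak-driving correlations are determined by the leading blocks $\rho_{kl}=O(\Omega^{k+l})$ between manifolds $k$ and $l$ [8,17]. Jumps that lower $\hat N$ feed these blocks only at higher order in $\Omega$. The blocks obey

$$
\mathcal L_0\rho_{kl}=i\Omega\big(\hat a^\dagger\rho_{k-1,l}-\rho_{k,l-1}\hat a\big),\qquad\rho_{00}=|0\rangle\langle0|.\tag{C3}
$$

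Let $\kappa_m=\min(\kappa_a,\kappa_x)$. The generator $\mathcal L_0+\kappa_m\{\hat N,\cdot\}$ produces a completely positive, trace-nonincreasing semigroup, which contracts the trace norm. On block $(k,l)$ with $k+l>0$, it follows that

$$
\|\mathcal L_0^{-1}\|\le\frac1{(k+l)\kappa_m}.\tag{C4}
$$

Let $\varrho_{kl}=O(|\alpha|^{k+l})$ solve Eq. (C3) with $\mathcal L_{\rm red}$ in place of $\mathcal L_0$, for $k,l\le n$. Because $\kappa_a\propto\varepsilon^n$, Eq. (C2) shows that $\hat U\varrho_{kl}\hat U^\dagger$ satisfies Eq. (C3) with a residual $O(\kappa_a\xi|\alpha|^{k+l})$. Induction on $k+l$, using Eq. (C4) and $\Omega=\kappa_a|\alpha|$, gives

$$
\|\rho_{kl}-\hat U\varrho_{kl}\hat U^\dagger\|_1=O(\xi|\alpha|^{k+l}).\tag{C5}
$$

The operator $\hat a$ is bounded on each manifold. The leading moments $\langle\hat a^{\dagger l}\hat a^k\rangle={\rm Tr}(\hat a^k\rho_{kl}\hat a^{\dagger l})$ therefore equal those of the reduced model up to the same error.

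### 3. Solution of the reduced model

The following calculation extends the three-photon rate equations of Ref. [12] to order $n$. Put $\Gamma_n=n\kappa_a$, $\Gamma_c=n\kappa_x$, $\tilde\Gamma=\Gamma_c+\Phi$, and $\tilde\eta=V^2/(\Gamma_n\tilde\Gamma)$. Every block except $(n,n)$ factorizes as $\varrho_{\nu\nu'}=C_\nu C_{\nu'}^*$, with

$$
C_k=\frac{\alpha^k}{\sqrt{k!}}\quad(k<n),\qquad C_n=\frac{\alpha^n}{\sqrt{n!}\,(1+\tilde\eta)},\qquad C_c=-\frac{iV}{\tilde\Gamma}C_n .
$$

The block $(n,n)$ contains in addition an incoherent part, with populations $P_n$ and $P_c$. Eliminating its coherence gives the transfer rate $R=2V^2/(\Gamma_n+\tilde\Gamma)$ and the balance equations

$$
2\Gamma_nP_n=R(P_c-P_n),\qquad2\Phi|C_c|^2=2\Gamma_cP_c+R(P_c-P_n).
$$

With $\mathcal G_n=n!\,(|C_n|^2+P_n)/|\alpha|^{2n}$, we find

$$
\mathcal G_n=\frac1{(1+\tilde\eta)^2}\left\{1+\frac{\Phi V^4}{\tilde\Gamma^2\big[(\Gamma_n+\Gamma_c)V^2+\Gamma_n\Gamma_c(\Gamma_n+\tilde\Gamma)\big]}\right\}.\tag{C6}
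$$

Together with Eq. (C5), this proves Eqs. (15) and (16).

For $\Phi=0$, the reduced moments factorize as $\langle\hat a^{\dagger l}\hat a^k\rangle=m_l^*m_k$. Here $m_k=\alpha^k$ for $k<n$ and $m_n=\alpha^n/(1+\eta)$. The binomial expansion of $\hat b^k$ replaces these amplitudes by $(y\alpha)^k$ for $k<n$ and by $\alpha^n[y^n-\eta/(1+\eta)]$ for $k=n$. This gives Eq. (17).

### 4. Finite drive

Let $\mathcal L$ be the full generator of Eq. (4), and let $\varrho(t)$ solve Eq. (18). On $\hat U\varrho\hat U^\dagger$, the generator $\mathcal L$ reproduces Eq. (18) up to the error in Eq. (C2) and one further term,

$$
-i\Omega\sqrt n\,|\Psi_n\rangle\langle n-1|\varrho\,\hat U^\dagger+{\rm H.c.},\tag{C7}
$$

which drives the system out of the truncated ladder. We cancel it with the trial state

$$
\tilde\rho=\hat U\varrho\hat U^\dagger-\frac{\Omega\sqrt n}V\Big(|\Psi_c\rangle\langle n-1|\varrho\,\hat U^\dagger+{\rm H.c.}\Big).
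$$

By Eqs. (13) and (C1), the conversion acting on the second term produces the negative of Eq. (C7). The time derivative of that term, and the action of the drive, loss, and emitter dephasing on it, are $O(\kappa_a^2/|V|)$. Since $\kappa_a\varepsilon=O(\varepsilon^{n+1})$, we have uniformly in time

$$
\|\partial_t\tilde\rho-\mathcal L\tilde\rho\|_1=O\big(\varepsilon^{n+1}+\kappa_a^2/|V|+\gamma\varepsilon^2\big).\tag{C8}
$$

Initially $\tilde\rho=\rho$, and $e^{t\mathcal L}$ contracts the trace norm. Duhamel's formula therefore bounds $\|\rho-\tilde\rho\|_1$ by $t$ times the right side of Eq. (C8). Finally, $\|\tilde\rho-\varrho\otimes\rho_{\rm g}\|_1=O(\varepsilon+\kappa_a/|V|)$ and $\varepsilon=O(\varepsilon^{n+1}/\kappa_a)$. This proves Eq. (19).
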